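\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Real}{Re}

\title{Fluctuations of the critical points of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

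\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a positive line bundle over a compact complex manifold of dimension $n$, and let $s_d$ be a Gaussian holomorphic section of $L^d$. We prove that the linear statistics of the critical points of $s_d$, with weights depending on the Morse index, are asymptotically normal as $d\to+\infty$. This settles a problem pointed out by Shiffman and Zelditch.

The covariances are of order $d^n$ and are governed by a universal matrix of size $n+1$. We show that its kernel is exactly the line of alternating weights. In particular, the number of critical points of any given index has fluctuations of order $d^{n/2}$. For alternating weights we prove a second central limit theorem, with a variance of order $d^{n-1}$.
\end{abstract}

\section{Introduction}

The critical points of random holomorphic sections were introduced by Douglas, Shiffman and Zelditch \cite{DSZ1,DSZ2} as a model for supersymmetric vacua. Unlike the number of common zeros of $n$ sections, their number is not a topological invariant. Its expectation is known precisely, but much less is known about its fluctuations.

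The introduction of the survey \cite{SZ23} singles out two families of linear statistics whose asymptotic normality was unknown: those of zeros in codimension greater than one, and those of critical points. The first family was treated recently by Guo \cite{Guo}. This paper treats the second, in every dimension.

\paragraph*{Framework.}
Let $X$ be a connected compact complex manifold of dimension $n\geq1$, and let $(L,h)$ be a positive Hermitian line bundle over $X$. If a local holomorphic frame has squared norm $e^{-\psi}$, then $\omega=\frac i2\partial\bar\partial\psi$ is a K\"ahler form. We set $\mathrm{d}V=\omega^n/n!$. Let $s_d$ be a standard complex Gaussian vector in $H^0(X,L^d)$ for the norm
\begin{equation}\label{eq norm}
\|s\|^2=\Big(\frac d\pi\Big)^n\int_X|s|^2\dd V .
\end{equation}

A \emph{critical point} of $s$ is a zero of $\nabla s$, where $\nabla$ is the Chern connection. For $d$ large, the set $\Crit(s_d)$ is almost surely finite and consists of the critical points of the Morse function $\log|s_d|^2$ on $\{s_d\neq0\}$. The Morse index of $x\in\Crit(s_d)$ is $n+k(x)$, where $k(x)\in\{0,\dots,n\}$ is called the \emph{type} of $x$. A \emph{test-function} is a bounded Borel map $\phi=(\phi_0,\dots,\phi_n):X\to\R^{n+1}$. Its linear statistic is
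\[
N_d(\phi)=\sum_{x\in\Crit(s_d)}\phi_{k(x)}(x).
\]

\begin{thm}[\cite{DSZ2}]\label{thm mean}
There is $\mathfrak m\in(0,+\infty)^{n+1}$, depending only on $n$, such that $\E[N_d(\phi)]=d^n\int_X\langle\mathfrak m,\phi\rangle\dd V+o(d^n)$ for every test-function $\phi$.
\end{thm}

\paragraph*{Statement of the main results.}
Let $\e=(1,-1,\dots,(-1)^n)\in\R^{n+1}$. The statistic $N_d(\e)$ is deterministic: it is the top Chern number of $T^*X\otimes L^d$.

\begin{thm}\label{thm var}
There is a non-negative symmetric matrix $\Sigma_n$ of size $n+1$, depending only on $n$, such that for all test-functions $\phi$ and $\phi'$:
\[
\Cov\big(N_d(\phi),N_d(\phi')\big)=d^n\int_X\langle\Sigma_n\phi,\phi'\rangle\dd V+o(d^n).
\]
\end{thm}

\begin{thm}\label{thm kernel}
For every $n\geq1$, the kernel of $\Sigma_n$ is the line $\R\e$.
\end{thm}

\begin{thm}\label{thm clt}
Let $\phi$ be a test-function and let $\sigma^2=\int_X\langle\Sigma_n\phi,\phi\rangle\dd V$. Then, in distribution,
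\[
d^{-\frac n2}\big(N_d(\phi)-\E[N_d(\phi)]\big)\xrightarrow[d\to+\infty]{}\mathcal N(0,\sigma^2).
\]
If $\phi$ is $\mathcal C^2$ and $\sigma>0$, the Kolmogorov distance from $(N_d(\phi)-\E[N_d(\phi)])/\sqrt{\Var N_d(\phi)}$ to $\mathcal N(0,1)$ is $O(d^{-\kappa})$, where $\kappa>0$ depends only on $n$.
\end{thm}

Since $N_d$ is linear in $\phi$, the convergence holds jointly for any finite family of test-functions. We have not tried to optimize $\kappa$. The next result describes the direction in which $\Sigma_n$ degenerates.

\begin{thm}\label{thm charge}
There is $\tau_n>0$, depending only on $n$, such that for every $u\in\mathcal C^1(X,\R)$:
\[
\Var N_d(u\e)=d^{n-1}\Big(\tau_n^2\int_X|\nabla u|^2\dd V+o(1)\Big).
\]
Moreover, $d^{-\frac{n-1}2}(N_d(u\e)-\E[N_d(u\e)])$ converges in distribution to $\mathcal N\big(0,\tau_n^2\int_X|\nabla u|^2\dd V\big)$.
\end{thm}

The next two corollaries follow directly from these statements. The third is proved in Sect.~\ref{sec clt}.

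\begin{cor}[Counting critical points]
Let $U\subset X$ be a Borel set of positive volume. The number of critical points of $s_d$ in $U$ is asymptotically normal, and its variance is equivalent to $c\,V(U)d^n$, where $c>0$ depends only on $n$. The same holds for the critical points of any fixed type $k$, with $c>0$ depending on $(n,k)$.
\end{cor}

\begin{cor}[Dichotomy]
Let $\phi$ be of class $\mathcal C^1$. Either $\phi$ is a constant multiple of $\e$ and $N_d(\phi)$ is deterministic, or $N_d(\phi)$ is asymptotically normal after centering and division by its standard deviation.
\end{cor}

\begin{cor}[Strong law of large numbers]\label{cor slln}
For any coupling of the sections $(s_d)_{d\geq1}$, almost surely, $d^{-n}N_d(\phi)\to\int_X\langle\mathfrak m,\phi\rangle\dd V$ for every continuous $\phi$.
\end{cor}

\paragraph*{Related works and novelty of the main results.}
For zeros of holomorphic sections, central limit theorems are due to Sodin--Tsirelson \cite{ST} in the one-dimensional models, to Shiffman--Zelditch \cite{SZ10} for hypersurfaces, and to Guo \cite{Guo} in higher codimension. These settings rely on the Poincar\'e--Lelong formula, which is not available here since $\nabla s$ is not holomorphic.

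The second-order results we know for critical points concern $n=1$. Baber \cite{Bab} studied their scaled pair correlation on Riemann surfaces. For the Gaussian entire function on $\C$, Haimi--Koliander--Romero \cite{HKR} proved that the signed count in a large disc has a variance of the order of the perimeter. Feldheim--Haimi--Koliander--Romero \cite{FHKR} proved, by a chaos expansion, that the unsigned count has a variance of the order of the area. The positivity in Thm.~\ref{thm kernel} for $n=1$ is thus essentially contained in \cite{FHKR}.

For real Gaussian fields, limit theorems for critical points can be found in \cite{EL,Nic,AGLS}. Our field $\nabla s_d$ is not stationary and its real jets are degenerate, because $\bar\partial\nabla s_d$ is determined by $s_d$. To our knowledge, Thm.~\ref{thm clt} and the limit law in Thm.~\ref{thm charge} are new in every dimension, and all four theorems are new for $n\geq2$.

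\paragraph*{About the proofs.}
Our starting point is the method of Letendre and Puchol \cite{LP} for the variance of random real zero sets in maximal codimension. It has two parts. First, the Kac--Rice density is singular on the diagonal, and one controls it by comparing the degenerate variance operators with their Bargmann--Fock limits \emph{multiplicatively}. Second, the leading constant is universal, so its positivity can be tested in one symmetric model, by projecting onto a Wiener chaos.

The first part gives Thm.~\ref{thm var}. It also shows that nearly degenerate critical points contribute little to the variance. Once they are removed, $N_d(\phi)$ is a smooth function of $s_d$, and Chatterjee's second order Poincar\'e inequality \cite{Cha} yields Thm.~\ref{thm clt}. For Thm.~\ref{thm charge} we first integrate by parts, using Chern's transgression form.

The second part needs a new ingredient. The second chaos, which gives positivity in \cite{LP}, contributes nothing to $\Sigma_n$ (Rem.~\ref{rem second chaos}). We therefore project onto all local functionals of the model at once. If $\langle\Sigma_na,a\rangle=0$, we find that the weighted count is almost surely unchanged when a cubic polynomial is added to the section. But such a perturbation can create two critical points of types $j$ and $j+1$, and this forces $a_j+a_{j+1}=0$. Deducing fluctuations from the effect of a local modification is a known principle, see \cite{PY,BMM,NS}.

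\paragraph*{Outline of the paper.}
Sect.~\ref{sec setting} describes critical points in terms of jets and introduces the model. Sect.~\ref{sec bergman} recalls estimates for the Bergman kernel. Thm.~\ref{thm var} and~\ref{thm clt} are proved in Sect.~\ref{sec var} and~\ref{sec clt}. Sect.~\ref{sec charge} proves Thm.~\ref{thm charge}, except for $\tau_n>0$. This inequality and Thm.~\ref{thm kernel} are proved in Sect.~\ref{sec positivity}. Three technical lemmas are proved in App.~\ref{sec app}. Throughout, $d$ is large, and $c,C$ are positive constants that do not depend on $d$ or on points of $X$.

\section{Critical points of random sections}\label{sec setting}

\subsection{Jets}

We equip $X$ with the K\"ahler form $d\cdot\omega$. We denote by $r_d(x,y)$ the corresponding distance and by $\mu_d=d^nV$ the corresponding volume. Balls of radius $r$ have volume at most $Cr^{2n}$.

Let $\J=\C\oplus\C^n\oplus\mathrm{Sym}_n(\C)$, with the norm $|(A,F,H)|^2=|A|^2+|F|^2+\frac12\sum_{i,j}|H_{ij}|^2$. Given unitary frames of $T_xX$, for the rescaled metric, and of $L_x^d$, the \emph{jet} $J_s(x)=(A,F,H)\in\J$ consists of the components of $s$, $\nabla s$ and $\nabla^{1,0}\nabla s$ at $x$. Let $\lambda_1,\dots,\lambda_n$ be the singular values of $H$. We set
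\[
\delta(J)=\det(HH^*-|A|^2\Id)=\prod_{i=1}^n(\lambda_i^2-|A|^2),\qquad k(J)=\#\{i:\lambda_i<|A|\}.
\]
These quantities do not depend on the frames, and $k$ is locally constant on $\{\delta\neq0\}$.

\begin{lem}\label{lem jets}
The covariant derivative of $\nabla s$ at $x$ is the real linear map $v\mapsto Hv-A\bar v$. Its determinant is $\delta(J)$, which has sign $(-1)^{k(J)}$ when it is not zero. If $F=0$, $A\neq0$ and $\delta(J)\neq0$, then $x$ is a non-degenerate critical point of $\log|s|^2$ of index $n+k(J)$.
\end{lem}

\begin{proof}
Take holomorphic coordinates $w$ and a frame of $L^d$ whose weight is $|w|^2+O(|w|^4)$. If $f$ represents $s$, then $J=(f,\partial f,\partial^2f)(0)$, and $\nabla s$ is represented by $\partial f-\bar wf+O(|w|^3)$. This gives the derivative. By Takagi's factorization we may assume that $H=\mathrm{diag}(\lambda_i)$, which gives the determinant. If $F=0$, the quadratic part of $\log|s|^2$ is $\Real(w^{\mathrm t}Hw/A)-|w|^2$. Its eigenvalues are $\pm\lambda_i/|A|-1$.
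\end{proof}

\subsection{The Bargmann--Fock model}

The \emph{model} is the trivial bundle over $\C^n$ with weight $|w|^2$, with $d=1$, and with the random section
\[
f(w)=\sum_{\alpha\in\mathbb N^n}\xi_\alpha\frac{w^\alpha}{\sqrt{\alpha!}},
\]
where the $\xi_\alpha$ are independent standard complex Gaussians. Its covariance is $e^{\langle w,w'\rangle}$. We write $N(\phi)$ for its linear statistics. For $z\in\C^n$, let
\[
T_zf(w)=f(z+w)\,e^{-\langle w,z\rangle-|z|^2/2}.
\]
Then $T_zf$ has the law of $f$, and its critical points are those of $f$ translated by $-z$, with the same types. Up to a constant phase, $T_zT_{z'}=T_{z+z'}$. The jet $J_f(z)$ is the $2$-jet of $T_zf$ at $0$, so it is a standard Gaussian vector in $\J$. A direct computation gives
\[
\E\big[T_zf(w)\overline{T_{z'}f(w')}\big]=e^{\langle z,z'\rangle-\frac{|z|^2+|z'|^2}2}\,e^{\langle w,w'\rangle+\langle w,z'-z\rangle+\langle z-z',w'\rangle}.
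\]
Hence the covariance between two fixed Taylor coefficients of $T_zf$ and $T_{z'}f$ is $O(e^{-|z-z'|^2/4})$.

\section{Estimates for the Bergman kernel}\label{sec bergman}

\subsection{Near-diagonal estimates}

Around each $x\in X$ we choose holomorphic coordinates $z$ and a frame of $L$ such that $\psi(z)=|z|^2+O(|z|^3)$. The size of the chart and the bounds on the derivatives of $\psi$ can be taken uniform in $x$. We set $w=\sqrt d\,z$ and $\psi_d(w)=d\cdot\psi(w/\sqrt d)$, so that $\psi_d\to|w|^2$ in $\mathcal C^\infty_{\mathrm{loc}}$. We call this the \emph{chart at $x$}. In it, a section $s$ is a holomorphic function $f(w)$, and $\nabla s$ is represented by
\[
G=\partial f-f\,\partial\psi_d .
\]
We set $\|s\|_x=\sup_{|w|\leq n+3}|f(w)|$. Let $f_{d,x}$ and $G_{d,x}$ be the functions associated with $s_d$.

\begin{thm}[\cite{BSZ,DLM}, see also \cite{SZ23}]\label{thm near}
For every $R>0$, we have $\E[f_{d,x}(w)\overline{f_{d,x}(w')}]\to e^{\langle w,w'\rangle}$ as $d\to+\infty$, uniformly in $x\in X$ and $|w|,|w'|\leq R$.
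\end{thm}

By Cauchy's estimates, all derivatives of the covariance converge as well. By the mean value inequality, all moments of $\|s_d\|_x$ and of $\|G_{d,x}\|_{\mathcal C^2(|w|\leq R)}$ are bounded uniformly in $(d,x)$. We write $J(x)=(A(x),F(x),H(x))$ for $J_{s_d}(x)$. Its variance tends to $\Id$ uniformly in $x$.

\subsection{Off-diagonal estimates}

The following is the $\mathcal C^4$ case of the exponential estimate of Ma and Marinescu for the Bergman kernel, in our normalization.

\begin{thm}[\cite{MM}]\label{thm far}
For all $x,y\in X$, we have $\|\Cov(J(x),J(y))\|\leq Ce^{-c\,r_d(x,y)}$.
\end{thm}

We will use it through the next lemma, where $p_U$ denotes the density of $U$.

\begin{lem}\label{lem weak}
Let $(U,U')$ be a centered complex Gaussian vector whose variance $S$ satisfies $\|S-\Id\|\leq\frac12$, and let $\Gamma=\Cov(U,U')$. Then
\[
|p_{(U,U')}(u,u')-p_U(u)p_{U'}(u')|\leq C\|\Gamma\|\,e^{-\frac12(|u|^2+|u'|^2)},
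\]
where $C$ depends only on the dimensions.
\end{lem}

\begin{proof}
Let $S_t$ be obtained from $S$ by replacing $\Gamma$ with $t\Gamma$, for $t\in[0,1]$. By convexity $\|S_t-\Id\|\leq\frac12$, so $S_t^{-1}\geq\frac23\Id$. The derivative in $t$ of the corresponding density is therefore at most $C\|\Gamma\|(1+|u|^2+|u'|^2)e^{-\frac23(|u|^2+|u'|^2)}$.
\end{proof}

We fix $R_0$ such that Lem.~\ref{lem weak} applies to $(J(x),J(y))$ whenever $r_d(x,y)\geq R_0$. All the estimates above also hold in the model, where the chart at $z$ is given by $T_zf$. Hence the bounds of the next sections apply to the model too, for compactly supported test-functions.

\section{Proof of Theorem~\ref{thm var}}\label{sec var}

\subsection{Kac--Rice formulas}

We include a cut-off that will be needed later. Let $b:\R\to[0,1]$ be continuous, and set
\[
N_d^b(\phi)=\sum_{x\in\Crit(s_d)}b\big(\delta(J(x))\big)\phi_{k(x)}(x),\qquad \eps_b=\min\Big(1,\sup_t|t|\,b(t)\Big).
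\]
The function $W_k^b(J)=\mathbf 1_{k(J)=k}\,b(\delta(J))\,|\delta(J)|$ is continuous and has polynomial growth. We define
\begin{align*}
K_k^b(x)&=p_{F(x)}(0)\,\E\big[W_k^b(J(x))\,\big|\,F(x)=0\big],\\
K_{kl}^b(x,y)&=p_{(F(x),F(y))}(0)\,\E\big[W_k^b(J(x))W_l^b(J(y))\,\big|\,F(x)=F(y)=0\big],
\end{align*}
and $D^b_{kl}(x,y)=K^b_{kl}(x,y)-K^b_k(x)K^b_l(y)$. Note that $K_k^b\leq C\eps_b$.

Since $J(x)$ is non-degenerate, almost surely $A\neq0$ and $\delta\neq0$ at every critical point \cite[Prop.~6.5 and 6.11]{AW}. The vector $(F(x),F(y))$ is non-degenerate for $x\neq y$, by the choice of $R_0$ and Lem.~\ref{lem relative} below. By Lem.~\ref{lem jets}, the weighted Kac--Rice formulas \cite[Thm.~6.2--6.4]{AW} read $\E[N^b_d(\phi)]=\sum_k\int\phi_kK_k^b\dd\mu_d$ and
\begin{equation}\label{eq KR}
\Cov\big(N_d^b(\phi),N_d^b(\phi')\big)=\sum_k\int\phi_k\phi'_kK_k^{b^2}\dd\mu_d+\sum_{k,l}\iint\phi_k(x)\phi'_l(y)D^b_{kl}(x,y)\dd\mu_d\dd\mu_d .
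\end{equation}
We omit the superscript when $b=1$. The density $K_k$ converges uniformly to its value $\mathfrak m_k$ in the model, which recovers Thm.~\ref{thm mean}.

\subsection{Far off-diagonal term}

Let $r_d(x,y)\geq R_0$. Then $K_{kl}^b(x,y)$ is the integral of $W_k^b\otimes W_l^b$ against the density of $(J(x),J(y))$, over the subspace where both $F$-components vanish. The product $K_k^b(x)K_l^b(y)$ is the same integral against the product density. Lem.~\ref{lem weak} and Thm.~\ref{thm far} give
\begin{equation}\label{eq far}
|D^b_{kl}(x,y)|\leq C\eps_b^2\,e^{-c\,r_d(x,y)} .
\end{equation}

\subsection{Near-diagonal term}

Let $\Theta_{d,x}(w)$ be the variance of $(G_{d,x}(0),G_{d,x}(w))$, and let $\Theta(w)$ be its analogue in the model. Both degenerate as $w\to0$. The next lemma is the counterpart of the relative estimates in \cite{LP}.

\begin{lem}\label{lem relative}
Let $R>0$. Uniformly in $x\in X$ and $0<|w|\leq R$, we have
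\[
\Theta(w)^{-\frac12}\,\Theta_{d,x}(w)\,\Theta(w)^{-\frac12}\xrightarrow[d\to+\infty]{}\Id .
\]
Moreover, the variance of $\big(G_{d,x}(0),|w|^{-1}(G_{d,x}(w)-G_{d,x}(0))\big)$ is bounded from below by $c\Id$.
\end{lem}

\begin{proof}
Write $w=rv$ with $|v|=1$, and consider
\[
U(r,v)=\Big(G(0),\frac{G(rv)-G(0)}r\Big)=\Big(G(0),\int_0^1DG(trv)v\dd t\Big).
\]
The last expression is defined on the compact set $[0,R]\times\mathbb S^{2n-1}$. By Thm.~\ref{thm near}, its variance converges uniformly to the variance in the model, which is continuous in $(r,v)$.

We claim that this limit is positive definite. For $r>0$, polynomials realize arbitrary $1$-jets at the two points $0$ and $rv$, so $(G(0),G(rv))$ is non-degenerate. For $r=0$ we have $U=(F,Hv-A\bar v)$, where $A$, $F$ and $H$ are independent and $H\mapsto Hv$ is onto $\C^n$. This proves the claim.

By compactness, the variance of $U$ is bounded from below, and it lies between $1-o(1)$ and $1+o(1)$ times its limit. These last two inequalities are preserved by the invertible linear map sending $U$ to $(G(0),G(rv))$.
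\end{proof}

\begin{prop}\label{prop bound}
Let $\Xi(r)=r^{1-2n}e^{-cr}$, with $c$ small enough. For all $x\neq y$, we have $|D^b_{kl}(x,y)|\leq C\eps_b\,\Xi(r_d(x,y))$. Consequently,
\begin{equation}\label{eq L2}
\Var N_d^b(\phi)\leq C\eps_b\,d^n\int_X|\phi|^2\dd V .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq far}, we may assume that $r_d(x,y)\leq R_0$. In the chart at $x$, the point $y$ has coordinate $w=rv$, with $r$ comparable to $r_d(x,y)$. The vectors $F(y)$ and $G(w)$ differ by a matrix which is bounded and has bounded inverse. By Lem.~\ref{lem relative}, $p_{(F(x),F(y))}(0)\leq Cr^{-2n}$.

Let $M=1+\|G\|_{\mathcal C^2(|w|\leq 2R_0)}$. If $G(0)=G(w)=0$, then $\int_0^1DG(tw)v\dd t=0$. Hence $|DG(0)v|$ and $|DG(w)v|$ are at most $CrM$, and $|\delta|\leq CrM^{2n}$ at both $x$ and $y$. We also have $W^b_l\leq C\eps_bM^{2n}$ at $y$. Thus $W_k^b(J(x))W_l^b(J(y))\leq Cr\eps_bM^{4n}$.

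The field $G$ is the sum of the conditioned field and of an independent centered field. By Jensen's inequality, the conditional moments of $M$ are at most its unconditional moments, which are bounded. So $K_{kl}^b\leq C\eps_br^{1-2n}$, and the first claim follows.

The integrals $\int\Xi(r_d(x,y))\dd\mu_d(y)$ are bounded uniformly in $(d,x)$. We obtain \eqref{eq L2} from \eqref{eq KR} and the inequality $2|\phi(x)||\phi(y)|\leq|\phi(x)|^2+|\phi(y)|^2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm var}]
By \eqref{eq L2} and density in $L^2$, we may assume that $\phi$ and $\phi'$ are continuous. Fix $x\in X$ and $w\neq0$, and let $y$ have coordinate $w$ in the chart at $x$. In suitable frames, the variance of $(J(x),J(y))$ converges to that of $(J_f(0),J_f(w))$, whose $F$-block is invertible. Since $W_k$ is continuous with polynomial growth, $D_{kl}(x,y)$ converges to the value $D^\infty_{kl}(w)$ of $D_{kl}(0,w)$ in the model. By Prop.~\ref{prop bound} and dominated convergence,
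\[
\int_X\phi'_l(y)D_{kl}(x,y)\dd\mu_d(y)\longrightarrow\phi'_l(x)\int_{\C^n}D_{kl}^\infty(w)\dd w ,
\]
and the left-hand side is bounded. We integrate in $x$ and use \eqref{eq KR}. This proves the theorem with
\[
(\Sigma_n)_{kl}=\mathfrak m_k\mathbf 1_{k=l}+\int_{\C^n}D^\infty_{kl}(w)\dd w .
\]
This matrix is symmetric and non-negative, as a limit of covariance matrices.
\end{proof}

For $\nu\in\Z^{2n}\subset\C^n$, let $Q_\nu=\nu+[-\frac12,\frac12)^{2n}$. Let $\Lambda_R=\Z^{2n}\cap[-R,R]^{2n}$. In the model, \eqref{eq KR} and stationarity give, for $a\in\R^{n+1}$,
\begin{equation}\label{eq model var}
\frac1{|\Lambda_R|}\Var\Big(\sum_{\nu\in\Lambda_R}N(a\mathbf 1_{Q_\nu})\Big)\xrightarrow[R\to+\infty]{}\langle\Sigma_na,a\rangle .
\end{equation}

\section{Proof of Theorem~\ref{thm clt}}\label{sec clt}

\subsection{Smooth local functionals}

Let $(x_i)$ be a maximal $\frac12$-separated subset of $(X,r_d)$. It has $O(d^n)$ elements. Let $(\chi_i)$ be a smooth partition of unity, where $\chi_i$ is supported in the unit ball around $x_i$ and has bounded $\mathcal C^2$ norm in the chart at $x_i$. We write $\|\cdot\|_i$ for $\|\cdot\|_{x_i}$. By the mean value inequality and bounded overlap,
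\begin{equation}\label{eq bessel}
\sum_i\|h\|_i^2\leq C\|h\|^2\qquad\text{for all }h\in H^0(X,L^d),
\end{equation}
where $\|h\|$ is the norm \eqref{eq norm}.

We recall two inequalities. Let $Y$ be a $\mathcal C^2$ function of a standard Gaussian vector, with a finite fourth moment. Set $\kappa_1=\E[|DY|^4]^{1/4}$ and $\kappa_2=\E[\|D^2Y\|_{\mathrm{op}}^4]^{1/4}$. Then $\E[(Y-\E Y)^4]\leq C\kappa_1^4$ by \cite{Pis}. By \cite[Thm.~2.2]{Cha}, the total variation distance from $Y$ to the Gaussian law with the same mean and variance is at most $C\kappa_1\kappa_2/\Var Y$. In both cases $C$ is a universal constant.

\begin{lem}\label{lem poincare}
Let $Y$ be a real $\mathcal C^2$ function on $H^0(X,L^d)$. Assume that, for all $s$ and $h$,
\[
|DY(s)h|\leq\sum_i\varrho_i\|h\|_i,\qquad|D^2Y(s)(h,h)|\leq\sum_i\varrho_i\|h\|_i^2,\qquad\text{where }\varrho_i=B(1+\|s\|_i)^p .
\]
Then $\E[(Y-\E Y)^4]\leq C_pB^4d^{2n}$. The total variation distance from $Y(s_d)$ to the Gaussian law with the same mean and variance is at most $C_pB^2d^{5n/8}/\Var Y$.
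\end{lem}

\begin{proof}
By \eqref{eq bessel}, $|DY|^2\leq C\sum_i\varrho_i^2$ and $\|D^2Y\|_{\mathrm{op}}\leq C\max_i\varrho_i$. The moments of $\|s_d\|_i$ are bounded. Hence $\kappa_1\leq C_pBd^{n/2}$ and $\kappa_2\leq C(\sum_i\E[\varrho_i^8])^{1/8}\leq C_pBd^{n/8}$.
\end{proof}

\subsection{Conclusion of the proof}

The following deterministic lemma holds on $X$ and in the model.

\begin{lem}\label{lem regular}
There is $m\geq1$, depending only on $n$, with the following property. Let $M\geq1$, $\beta\in(0,1]$ and $\|s\|_x\leq M$. In the chart at $x$, the section $s$ has at most $C(M/\beta)^m$ critical points such that $|w|\leq n+2$ and $|\delta|\geq\beta$. Each of them extends locally to a smooth function $s\mapsto w(s)$, with
\[
|Dw(s)h|\leq C(M/\beta)^m\|h\|_x,\qquad|D^2w(s)(h,h)|\leq C(M/\beta)^m\|h\|_x^2 .
\]
\end{lem}

\begin{proof}
See App.~\ref{sec app}.
\end{proof}

From now on, $\theta:\R\to[0,1]$ is a smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$.

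\begin{proof}[Proof of Thm.~\ref{thm clt}]
Assume first that $\phi$ is $\mathcal C^2$. Let $\eps\in(0,\frac12)$ and $b(t)=\theta(t/\eps)$. We write $N_d(\phi)=Y+Y'$, with $Y=N_d^b(\phi)$ and $Y'=N_d^{1-b}(\phi)$. By \eqref{eq L2},
\begin{equation}\label{eq remainder}
\Var Y'\leq C\eps d^n .
\end{equation}

The variable $Y$ is a $\mathcal C^2$ function on the whole space $H^0(X,L^d)$. Indeed, a section $s$ has finitely many critical points with $|\delta|\geq\eps$, and they extend smoothly, with constant type. By compactness, every critical point with $|\delta|\geq\eps$ of a nearby section is one of these extensions. The other critical points have weight zero.

We write $Y=\sum_iN_d^b(\chi_i\phi)$. We apply Lem.~\ref{lem regular} with $\beta=\eps$ and $M=1+\|s\|_i$, and then the chain rule. This shows that $Y$ satisfies the hypothesis of Lem.~\ref{lem poincare} with $B=C\eps^{-p}$, for some $p\geq1$ depending only on $n$. We now choose $\eps=d^{-n/(8p)}$, so that $B=Cd^{n/8}$.

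Assume that $\sigma>0$. By Thm.~\ref{thm var} and \eqref{eq remainder}, $\Var Y=(1+O(\sqrt\eps))\Var N_d(\phi)\geq cd^n$. By Lem.~\ref{lem poincare}, $Y$ is within $O(d^{-n/8})$ of a Gaussian law in total variation. By Chebyshev's inequality, $|Y'-\E Y'|\leq\eps^{1/3}d^{n/2}$ outside an event of probability $O(\eps^{1/3})$. So the Kolmogorov distance in the statement is $O(d^{-n/8}+\eps^{1/3})$, and we can take $\kappa=n/(24p)$.

If $\sigma=0$, the convergence follows from Thm.~\ref{thm var}. Finally, a general test-function is a limit in $L^2(\mathrm dV)$ of $\mathcal C^2$ maps, and the convergence in distribution extends to it by \eqref{eq L2}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor slln}]
Let $\phi$ be $\mathcal C^2$ and let $\eta>0$. We keep the decomposition above. By \eqref{eq remainder} and the fourth moment bound of Lem.~\ref{lem poincare},
\[
\mathbb P\big(|N_d(\phi)-\E N_d(\phi)|>\eta d^n\big)\leq C\eta^{-2}d^{-n-\frac n{8p}}+C\eta^{-4}d^{-\frac{3n}2}.
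\]
This is summable for every $n\geq1$. By the Borel--Cantelli lemma and Thm.~\ref{thm mean}, the convergence holds almost surely for a countable dense family of test-functions containing $(1,\dots,1)$. This last function bounds the total masses, so the convergence extends to all continuous $\phi$.
\end{proof}

\section{Proof of Theorem~\ref{thm charge}}\label{sec charge}

\subsection{A transgression formula}

We recall a classical construction \cite{Che,MQ}. Consider an oriented Euclidean vector bundle of rank $2n$ with a metric connection, of curvature $\Omega$ and Euler form $\mathrm{Eu}$. Its unit sphere bundle carries a $(2n-1)$-form $\Pi$ such that $\mathrm d\Pi=-\mathrm{Eu}$, and whose integral over each fiber is $1$. This form is a universal linear combination of the contractions of $\mathbf u\wedge(\nabla\mathbf u)^{2n-1-2j}\wedge\Omega^j$ with the volume element, where $\mathbf u$ is the tautological unit vector.

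We apply this to the section $\nabla s$ of $T^*X\otimes L^d$, with $\mathbf u=F/|F|$. Let $u$ be a $\mathcal C^1$ function with compact support. By Lem.~\ref{lem jets} and Stokes' formula outside small balls around the critical points,
\[
N_d(u\e)=\int u\,\mathrm{Eu}-\int\mathrm du\wedge\mathbf u^*\Pi\qquad\text{almost surely}.
\]
By Lem.~\ref{lem jets} again, $\nabla\mathbf u$ is a function of the jet, and $|\nabla\mathbf u|\leq C|J|/|F|$. In the rescaled metric, $\Omega$ is the curvature of the model up to $O(d^{-1})$. Therefore
\begin{equation}\label{eq chern}
N_d(u\e)=\int u\,\mathrm{Eu}+d^{-\frac12}I_d(\nabla u),\qquad I_d(\zeta)=\int\big\langle\zeta(x),\mathcal V_{d,x}(J(x))\big\rangle\dd\mu_d(x).
\end{equation}
Here $\nabla u$ is the gradient for $\omega$, read in unitary frames of $\omega$, and $\mathcal V_{d,x}:\{F\neq0\}\to\R^{2n}$ is smooth. The maps $\mathcal V_{d,x}$ converge locally uniformly, and uniformly in $x$, to the map $\mathcal V$ of the model. This map is invariant under $J\mapsto e^{it}J$ and equivariant under $U(n)$. For $0\leq j\leq2$ we have
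\begin{equation}\label{eq V}
|D^j\mathcal V_{d,x}(J)|\leq C\big(|J|/|F|\big)^{2n-1}|F|^{-j}.
\end{equation}

\subsection{Conclusion of the proof}

Let $\zeta$ be a continuous vector field, and let $\eps\in(0,1)$. We define $I_d^\eps(\zeta)$ by replacing $\mathcal V_{d,x}$ with $\theta(|F|/\eps)\mathcal V_{d,x}$ in \eqref{eq chern}.

\begin{lem}\label{lem charge remainder}
We have $\Var\big(I_d(\zeta)-I_d^\eps(\zeta)\big)\leq C\sqrt\eps\,d^n\int|\zeta|^2\dd V$.
\end{lem}

\begin{proof}
Let $\mathcal R(x)=(1-\theta(|F(x)|/\eps))\mathcal V_{d,x}(J(x))$. As in Prop.~\ref{prop bound}, it is enough to bound the covariance of $\mathcal R(x)$ and $\mathcal R(y)$ by $C\sqrt\eps\,\Xi(r)$, where $r=r_d(x,y)$. The integral of $|F|^{1-2n}$ over $\{|F|\leq2\eps\}$ is $O(\eps)$. So $\E|\mathcal R(x)|\leq C\eps$, and for $r\geq R_0$ the bound follows from \eqref{eq V} and Lem.~\ref{lem weak}.

Let $r\leq R_0$. Set $q=1+\frac1{4n}$ and $\alpha=(2n-1)q<2n$. By Lem.~\ref{lem relative}, the conditional variance of $F(y)$ given $F(x)$ is at least $cr^2\Id$. Hence $\E[|F(y)|^{-\alpha}\mid F(x)]\leq Cr^{-\alpha}$. We use H\"older's inequality to remove the powers of $|J|$ in \eqref{eq V}, and get
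\[
\E\big[|\mathcal R(x)||\mathcal R(y)|\big]\leq C\,\E\big[\mathbf 1_{|F(x)|\leq2\eps}|F(x)|^{-\alpha}|F(y)|^{-\alpha}\big]^{\frac1q}\leq C\eps^{\frac{2n-\alpha}q}r^{1-2n}.
\]
Since $(2n-\alpha)/q=\frac{2n+1}{4n+1}>\frac12$, this concludes the proof.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm charge}, except for $\tau_n>0$]
Fix $\eps$. The integrand of $I_d^\eps$ is a smooth function of the jet, and its derivatives of order at most $2$ have polynomial growth. By Thm.~\ref{thm near}, Lem.~\ref{lem weak} and dominated convergence, $d^{-n}\Var I_d^\eps(\zeta)$ converges to $\int_Xq_\eps(\zeta(x))\dd V$, where
\[
q_\eps(v)=\int_{\C^n}\Cov\Big(\big\langle v,\mathcal V^\eps(J_f(0))\big\rangle,\big\langle v,\mathcal V^\eps(J_f(w))\big\rangle\Big)\dd w,\qquad\mathcal V^\eps=\theta(|F|/\eps)\mathcal V .
\]
The quadratic form $q_\eps$ is non-negative and $U(n)$-invariant, so $q_\eps(v)=\tau_{n,\eps}^2|v|^2$ with $\tau_{n,\eps}\geq0$.

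Lem.~\ref{lem poincare} applies to $I_d^\eps(\zeta)$, with $B$ independent of $d$. Hence $d^{-n/2}(I_d^\eps-\E I_d^\eps)$ converges in distribution to $\mathcal N(0,\tau_{n,\eps}^2\int|\zeta|^2\dd V)$. This is trivial if the limiting variance is zero. By Lem.~\ref{lem charge remainder}, $\tau_{n,\eps}$ has a limit $\tau_n$ as $\eps\to0$. By the same lemma, the variance asymptotics and the limit law pass to $I_d(\zeta)$. We conclude by \eqref{eq chern}.
\end{proof}

Let $\mathcal V_1$ be the component of $\mathcal V$ along the axis $\Real w_1$. In the model, the same argument gives
\begin{equation}\label{eq model charge}
\frac1{|\Lambda_R|}\Var\Big(\sum_{\nu\in\Lambda_R}\int_{Q_\nu}\mathcal V_1(J_f(w))\dd w\Big)\xrightarrow[R\to+\infty]{}\tau_n^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm kernel} and positivity of $\tau_n$}\label{sec positivity}

Since $N_d(\e)$ is deterministic, Thm.~\ref{thm var} shows that $\e\in\ker\Sigma_n$. The constants $\Sigma_n$ and $\tau_n$ are universal, so we work in the model for the rest of the proof.

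\subsection{Projection onto local variables}

A \emph{local variable} is a continuous real function $\Psi(f)$ of finitely many coefficients $\xi_\alpha$, with at most exponential growth. Products of Hermite polynomials are examples, so local variables detect every Wiener chaos.

Let $\Psi$ be a local variable and let $|w|$ be large. Lem.~\ref{lem weak} applies to $J_f(w)$ and the coefficients appearing in $\Psi$. Together with the Kac--Rice formula with weight $\Psi$, it gives
\begin{equation}\label{eq decay}
|\Cov(N(\phi),\Psi)|\leq C_\Psi\int|\phi(w)|e^{-|w|}\dd w,\qquad\big|\Cov\big(\mathcal V(J_f(w)),\Psi\big)\big|\leq C_\Psi e^{-|w|},
\end{equation}
for $\phi$ with compact support outside a ball depending on $\Psi$.

\begin{lem}\label{lem average}
Let $Z_\nu=N(a\mathbf 1_{Q_\nu})$ and assume that $\langle\Sigma_na,a\rangle=0$, or let $Z_\nu=\int_{Q_\nu}\mathcal V_1(J_f(w))\dd w$ and assume that $\tau_n=0$. Then $\sum_\nu\Cov(Z_\nu,\Psi)=0$ for every local variable $\Psi$.
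\end{lem}

\begin{proof}
The numbers $c_\nu=\Cov(Z_\nu,\Psi)$ are absolutely summable by \eqref{eq decay}. Let $S_R=\sum_{\nu\in\Lambda_R}\Psi(T_\nu f)$. By Lem.~\ref{lem weak}, the covariance of $\Psi(T_\nu f)$ and $\Psi(T_{\nu'}f)$ is $O(e^{-|\nu-\nu'|})$, so $\Var S_R=O(|\Lambda_R|)$. We have $Z_\nu(f)=Z_{\nu-\nu'}(T_{\nu'}f)$, and $T_{\nu'}f$ has the law of $f$. Hence
\[
\frac1{|\Lambda_R|}\Cov\Big(\sum_{\nu\in\Lambda_R}Z_\nu,S_R\Big)=\frac1{|\Lambda_R|}\sum_{\nu,\nu'\in\Lambda_R}c_{\nu-\nu'}\xrightarrow[R\to+\infty]{}\sum_\nu c_\nu .
\]
The left-hand side tends to $0$, by the Cauchy--Schwarz inequality and \eqref{eq model var} or \eqref{eq model charge}.
\end{proof}

\begin{rem}\label{rem second chaos}
The second chaos cannot prove Thm.~\ref{thm kernel}. By phase invariance, the second chaotic component of $N(a\mathbf 1_Q)$ is $\int_Q(\langle\mathcal BJ_f,J_f\rangle-\Tr\mathcal B)\dd w$, for some Hermitian matrix $\mathcal B$. The orthogonality relations for the operators $T_z$ show that its asymptotic variance per unit volume is $\pi^n(\Tr\mathcal B)^2$. Now $\Tr\mathcal B$ is proportional to the derivative at $t=1$ of the weighted intensity of the critical points of $tf$, and this derivative is zero. We will not use this remark.
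\end{rem}

\subsection{Polynomial perturbations}

We fix a pair $(a,\ell)$ of one of the following two kinds:
\begin{enumerate}
\item[(i)] $a\in\R^{n+1}\setminus\R\e$ and $\ell(w)=1$;
\item[(ii)] $a=\e$ and $\ell(w)=\Real w_1$.
\end{enumerate}
We set $Y_\nu(f)=N(a\ell\,\mathbf 1_{Q_\nu})$. The main step is the following.

\begin{prop}\label{prop main}
There exists a local variable $\Psi$ such that $\sum_\nu\Cov(Y_\nu,\Psi)\neq0$.
\end{prop}

Its proof uses two lemmas. The first says that a small perturbation of $f$ rarely has a large effect on $Y_\nu$. Recall that $\|h\|_\nu=\sup_{|w|\leq n+3}|T_\nu h(w)|$.

\begin{lem}\label{lem stable}
There is $\gamma>0$ with the following property. For all $\nu$ and $\eps\in(0,1]$, outside an event of probability at most $C\eps^\gamma$, the map $h\mapsto Y_\nu(f+h)$ is $C\eps^{-1/2}$-Lipschitz for $\|\cdot\|_\nu$ on the set of entire functions such that $\|h\|_\nu\leq\eps$.
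\end{lem}

The second describes the birth of two critical points. Let $\mathcal P$ be the space of polynomials of degree at most $3$, with any norm $|\cdot|$. Given $j\in\{0,\dots,n-1\}$, let $\lambda_1=1$, let $\lambda_i=0$ for $2\leq i\leq j+1$, and let $\lambda_i=2$ for $i>j+1$. For $t\in\R$ we set
\begin{equation}\label{eq Pt}
P_t(w)=1+\frac12\Big(\sum_{i=1}^n\lambda_iw_i^2+\frac{w_1^3}3-tw_1\Big)\in\mathcal P .
\end{equation}

\begin{lem}\label{lem fold}
Let $g$ be an entire function such that $g(w)=O(|w|^4)$ at $0$. There is a neighborhood $O\subset Q_0$ of $0$ such that, for $|t|$ small, the critical points of $P_t+g$ in $\overline O$ are as follows. For $t<0$ there are none, and for $t=0$ there is only the origin. For $t>0$ there are exactly two, and they are interior and non-degenerate. One has type $j$ and satisfies $\Real w_1=\sqrt t+O(t)$. The other has type $j+1$ and satisfies $\Real w_1=-\sqrt t+O(t)$.
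\end{lem}

Both lemmas are proved in App.~\ref{sec app}.

\begin{proof}[Proof of Prop.~\ref{prop main}]
We argue by contradiction, and assume that the sum vanishes for every local variable.

\emph{Step 1: distant cubes.} For $h\in\mathcal P$ we have $\|h\|_\nu\leq C|h|e^{-|\nu|^2/4}$. Let $\mathcal A_\nu$ be the exceptional event of Lem.~\ref{lem stable} for $\eps_\nu=e^{-|\nu|^2/5}$. Let $K>0$, and let $|\nu|$ be large enough in terms of $K$. Outside $\mathcal A_\nu$, for all $h,h'\in\mathcal P$ of norm at most $K$,
\begin{equation}\label{eq lip}
|Y_\nu(f+h)-Y_\nu(f+h')|\leq Ce^{-|\nu|^2/8}|h-h'| .
\end{equation}
By the Borel--Cantelli lemma, almost surely only finitely many of the events $\mathcal A_\nu$ occur.

\emph{Step 2: the total count is invariant.} Fix $h\in\mathcal P$, with coefficients $(\eta_\alpha)$ in the basis $(w^\alpha/\sqrt{\alpha!})$. The law of $f+h$ has density $\mathcal E_h(f)=\exp(2\Real\langle\xi,\eta\rangle-|\eta|^2)$ with respect to the law of $f$. Let $\Delta_\nu=Y_\nu(f+h)-Y_\nu(f)$.

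By Prop.~\ref{prop bound}, $\|Y_\nu\|_{L^2}\leq C(1+|\nu|)$. Since $\mathcal E_h\in L^4$, H\"older's inequality gives $\|\Delta_\nu\|_{L^{3/2}}\leq C_h(1+|\nu|)$. For $|\nu|$ large, \eqref{eq lip} then yields
\[
\E|\Delta_\nu|\leq C_he^{-|\nu|^2/8}+C_h(1+|\nu|)\,\mathbb P(\mathcal A_\nu)^{1/3}.
\]
So $\Delta=\sum_\nu\Delta_\nu$ converges absolutely in $L^1$ and almost surely.

Let $\Phi$ be a bounded local variable. Then $\Psi(f)=\Phi(f-h)\mathcal E_h(f)-\Phi(f)$ is a centered local variable, and $\E[\Delta_\nu\Phi]=\Cov(Y_\nu,\Psi)$. By assumption, $\E[\Delta\Phi]=0$. As this holds for every such $\Phi$, we get $\Delta=0$ almost surely.

\emph{Step 3: choice of a realization.} In case (i), choose $j$ such that $a_j+a_{j+1}\neq0$, which is possible since $a\notin\R\e$. In case (ii), let $j=0$. We define $P_t$ by \eqref{eq Pt}. Write $f=P+g$, where $P\in\mathcal P$ is the Taylor polynomial of $f$. Then $P$ and $g$ are independent, and $P$ has a positive density on $\mathcal P$. Almost every $g$ has the following three properties.
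\begin{enumerate}
\item[(a)] For almost every $(P,P')\in\mathcal P^2$, we have $\sum_\nu\big(Y_\nu(P'+g)-Y_\nu(P+g)\big)=0$.
\item[(b)] For some $R$, the series $\sum_{\nu\notin\Lambda_R}\big(Y_\nu(P+g)-Y_\nu(P_0+g)\big)$ converges and defines a Lipschitz function of $P$ on the ball $\{|P-P_0|\leq1\}$.
\item[(c)] The function $P_0+g$ has no degenerate critical point other than $0$, and no critical point on the boundary of a cube $Q_\nu$.
\end{enumerate}
Property (a) follows from Step 2 and Fubini's theorem. For (b), Fubini's theorem gives $P^*\in\mathcal P$ such that $P^*+g$ belongs to only finitely many $\mathcal A_\nu$. We then use \eqref{eq lip} with $f=P^*+g$ and $K=1+|P_0-P^*|$. For (c), polynomials vanishing to order $4$ at the origin realize every $1$-jet at any $w\neq0$. So the field $G$ associated with $P_0+g$ has a locally bounded density on $\C^n\setminus\{0\}$, and \cite[Prop.~6.5 and 6.11]{AW} apply. We fix such a $g$.

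\emph{Step 4: contradiction.} For $P$ close to $P_0$, let
\[
S(P)=\sum_\nu\big(Y_\nu(P+g)-Y_\nu(P_0+g)\big).
\]
Let $O$ be given by Lem.~\ref{lem fold}, and let $S_O(P)$ be the sum of $a_{k(w)}\ell(w)$ over the non-degenerate critical points $w\in O$ of $P+g$. By (b), (c) and the implicit function theorem, $S-S_O$ is Lipschitz near $P_0$. By Lem.~\ref{lem fold}, $S_O$ is continuous at $P_t$ for all small $t\neq0$.

By (a), $S$ is constant almost everywhere. So $S(P_t)=S(P_{-t})$ for small $t>0$, and therefore
\[
S_O(P_t)-S_O(P_{-t})=O(t).
\]
By Lem.~\ref{lem fold}, the left-hand side equals $a_j+a_{j+1}\neq0$ in case (i), and $2\sqrt t+O(t)$ in case (ii). Both are impossible.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Thm.~\ref{thm kernel}]
Let $a\notin\R\e$. By Prop.~\ref{prop main} in case (i) and Lem.~\ref{lem average}, we have $\langle\Sigma_na,a\rangle\neq0$. We already know that $\e\in\ker\Sigma_n$.
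\end{proof}

\begin{proof}[Proof that $\tau_n>0$]
Let $\chi_R$ be a smooth function with uniformly bounded gradient. We take it equal to $1$ on the cubes indexed by $\Lambda_R$, and supported in those indexed by $\Lambda_{R+1}$. We apply \eqref{eq chern} in the model with $u=\chi_R\Real w_1$, and take the covariance with a local variable $\Psi$. By \eqref{eq decay}, the outer layer of cubes contributes $o(1)$ to both sides as $R\to+\infty$. With $Y_\nu$ as in case (ii), we obtain
\[
\sum_\nu\Cov(Y_\nu,\Psi)=\sum_\nu\Cov\Big(\int_{Q_\nu}\mathcal V_1(J_f(w))\dd w,\Psi\Big).
\]
If $\tau_n=0$, the right-hand side vanishes for every $\Psi$ by Lem.~\ref{lem average}. This contradicts Prop.~\ref{prop main}.
\end{proof}

\appendix

\section{Technical computations for Sections~\ref{sec clt} and~\ref{sec positivity}}\label{sec app}

\begin{proof}[Proof of Lem.~\ref{lem regular}]
The map $G$ is linear in $s$. By Cauchy's estimates, its $\mathcal C^3$ norm on $\{|w|\leq n+\frac52\}$ is at most $C\|s\|_x$. At a critical point with $|\delta|\geq\beta$ we have $|\det DG|\geq c\beta$, hence $\|(DG)^{-1}\|\leq CM^{2n-1}/\beta$. So $G$ is injective on the ball of radius $c\beta M^{-2n}$ around this point. The points we count are thus $c\beta M^{-2n}$-separated, which bounds their number.

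They extend smoothly by the implicit function theorem. Differentiating the identity $G_{s+th}(w(t))=0$ at $t=0$ gives
\[
w'=-(DG_s)^{-1}G_h,\qquad w''=-(DG_s)^{-1}\big(D^2G_s(w',w')+2DG_h\,w'\big).
\]
The bounds on the derivatives follow.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem stable}]
Applying $T_\nu$, we may assume that $\nu=0$. This only adds a constant to $\ell$, which remains $1$-Lipschitz. We may also assume that $\eps$ is small. Let $m$ be given by Lem.~\ref{lem regular}, and set $\beta=\eps^{1/(8m)}$ and $M=\beta^{-1/(8n^2)}$.

Let $C_1$ be a large constant. Let $\mathcal S$ be the set of points $w$ at distance at most $1$ from $Q_0$ such that $|F_f(w)|\leq C_1M\eps$, and such that either $|\delta(J_f(w))|\leq2\beta$ or $\mathrm{dist}(w,\partial Q_0)\leq\eps$. At each point, $F$ is a standard Gaussian vector independent of $(A,H)$. Since $\delta$ is a non-zero polynomial of degree $2n$ in $(A,H)$, the Carbery--Wright inequality \cite{CW} gives $\mathbb P(|\delta|\leq2\beta)\leq C\beta^{1/(2n)}$. Hence
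\[
\E[\mathrm{Vol}(\mathcal S)]\leq C(M\eps)^{2n}\big(\beta^{\frac1{2n}}+\eps\big).
\]
The exceptional event is the event that $\|f\|_0>M$, or that $\mathrm{Vol}(\mathcal S)$ is at least the volume of a ball of radius $\eps$. By Markov's inequality, its probability is at most $C\big(M^{-1}+M^{2n}(\beta^{1/(2n)}+\eps)\big)\leq C\eps^\gamma$, for some $\gamma>0$.

Assume that this event does not occur, and let $\|h\|_0\leq\eps$. Suppose that $f+h$ has a critical point $w_0\in\overline{Q_0}$ which lies on $\partial Q_0$ or satisfies $|\delta|\leq\beta$. On the ball $B(w_0,\eps)$, we have $|J_f(w)-J_{f+h}(w_0)|\leq CM\eps$. So the values of $\delta$ at these two jets differ by at most $CM^{2n}\eps\leq\beta$. If $C_1$ is large enough, it follows that $B(w_0,\eps)\subset\mathcal S$, a contradiction.

Thus, for every $h$ in the convex set $\{\|h\|_0\leq\eps\}$, all the critical points of $f+h$ in $\overline{Q_0}$ are interior and satisfy $|\delta|>\beta$. Their number and their types are therefore constant. By Lem.~\ref{lem regular}, the Lipschitz constant of $h\mapsto Y_0(f+h)$ is at most $C(M/\beta)^{2m}\leq C\beta^{-4m}=C\eps^{-1/2}$.
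\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem fold}]
Write $w_i=x_i+\sqrt{-1}\,y_i$. Near the origin $P_t+g$ does not vanish, and its critical points are those of
\begin{align*}
\mathcal U(t,w)&=\log|P_t(w)+g(w)|^2-|w|^2\\
&=\sum_{i=1}^n\big((\lambda_i-1)x_i^2-(\lambda_i+1)y_i^2\big)+\frac{x_1^3}3-x_1y_1^2-tx_1+O\big(|w|^4+|t||w|^3+t^2|w|^2\big).
\end{align*}
This expansion can be differentiated, since $\mathcal U$ is real analytic. Let $w'\in\R^{2n-1}$ denote the coordinates other than $x_1$. At $(t,w)=(0,0)$, the Hessian in $w'$ is non-degenerate with $n+j$ negative eigenvalues, and $\partial_{x_1}\partial_{w'}\mathcal U=0$. By the implicit function theorem, the equation $\partial_{w'}\mathcal U=0$ is locally equivalent to $w'=\Upsilon(t,x_1)$, where $\Upsilon=O(|t|+x_1^2)$.

The critical points correspond to the zeros of the smooth function
\[
v(t,x_1)=(\partial_{x_1}\mathcal U)\big(t,x_1,\Upsilon(t,x_1)\big)=x_1^2-t+O\big(|x_1|^3+|tx_1|+t^2\big).
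\]
On a small fixed interval, $v(t,\cdot)$ has no zero for small $t<0$, and only the zero $x_1=0$ for $t=0$. For small $t>0$ it has exactly two zeros $x_1=\pm\sqrt t+O(t)$, and they are simple.

At these zeros, $\partial_{x_1}v$ is the Schur complement of the $w'$-block in the Hessian of $\mathcal U$. It is positive at the positive zero and negative at the negative one. The Morse indices are thus $n+j$ and $n+j+1$, and Lem.~\ref{lem jets} gives the types.
\end{proof}

\end{document}
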